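# Optimal Adaptive Weights and the Completeness of Weighted z-Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** When regressors or treatment assignments respond to past outcomes, a standard route to normal inference is to give each observation a predictable weight and to fix the sum of squared weights in advance. It has remained open how the weights should be chosen, and whether a different procedure with the same validity can do better. We show that the weights maximizing expected precision are given by the backward recursion $g_t^2=x_t^2+(\mathbb E_t\,g_{t+1})^2$. In Gaussian regression, against any exogenous design, the resulting $z$-test has the largest local power among *all* tests that are valid under arbitrary feedback, at every sample size and level. For the mean of a bandit arm, the worst-case efficiency cost of this validity is exactly the factor $\sum_{n\le T}(\sqrt n-\sqrt{n-1})^2\sim\frac14\log T$. We then consider outcome-dependent designs with a diffusion limit, including unstable bandits and nearly integrated regressors, and prove that weighted $z$-tests form an asymptotically complete class. If the design is driven only by the tested residuals, they attain the Neyman–Pearson envelope of an analyst who knows the design.

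## 1. Introduction

In many data sets, the amount of information about a parameter is itself an outcome of the data. A bandit algorithm stops sampling arms that look bad, a clinical trial changes its sample size at an interim analysis, and a persistent predictor accumulates past shocks. The usual $t$-ratio then need not be normal, even in large samples.

A common remedy is to weight each residual by a function of the past, in such a way that the conditional variances sum to a constant. The weighted sum is then standard normal, however the design reacts to the outcomes. This device underlies self-designing trials (Fisher, 1998), the Cauchy estimator for autoregressions (So and Shin, 1999), and much of the recent work on adaptive experiments (Luedtke and van der Laan, 2016; Zhang, Janson, and Murphy, 2020; Hadad et al., 2021).

Much less is known about its efficiency. Hadad et al. (2021) ask how the weights should be chosen and propose heuristics. Adusumilli (2023) observes that it is unclear whether the reweighted tests in use are optimal, even in the settings for which they were built. Bibaut and Kallus (2024) argue that restoring normality by weighting discards useful information.

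This paper gives three answers. First, we find the weights that maximize expected precision under an arbitrary design. Second, we show that against exogenous designs these weights are locally optimal among all tests that are valid under feedback. This yields an explicit finite-sample efficiency bound that requires neither stationarity nor ergodicity. Third, for outcome-dependent designs with a diffusion limit, we show that the whole local power function of any valid test is matched or exceeded by a weighted $z$-test. The unavoidable loss of power is therefore the cost of validity under an unknown design. Requiring a standard normal weighted sum adds nothing to it.

**Literature.** Existing efficiency results mostly assume that the information stabilizes or that the law of the design is known up to a parameter. Chamberlain (1987) and, for adaptive experiments, Shen et al. (2026) belong to the first group. Jansson and Moreira (2006), Hirano and Porter (2023), and Adusumilli (2023) belong to the second. Chen and Andrews (2023) allow an unknown design but require validity conditional on the realized assignments. We keep the information random and require unconditional validity for every design.

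In clinical trials, flexible designs are built by preserving the conditional rejection probability (Proschan and Hunsberger, 1995). Jennison and Turnbull (2003) note that this is necessary under unplanned changes and relate it to Fisher's weighting. Brannath and Bauer (2004) optimize conditional error functions in two-stage trials. Our finite-sample proof uses the same necessity and then solves the resulting problem for any number of stages. Logarithmic costs of adaptivity are known for estimation (Khamaru et al., 2021). We obtain the exact cost for local power.

We use two tools from other fields. One is the reverse Bobkov inequality of Barthe and Maurey (2000), who also use Itô calculus for Gaussian isoperimetry. The other is the superhedging theorem (El Karoui and Quenez, 1995; Kramkov, 1996), whose connection to Neyman–Pearson theory was developed by Föllmer and Leukert (1999). The idea of deriving a power bound from a robustness requirement also appears in Müller (2011).

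**Outline.** Section 2 presents the tests and the optimal weights, and Section 3 evaluates them in simple designs. Section 4 establishes finite-sample optimality. Section 5 proves completeness. All proofs are in the appendices.

**Notation.** We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. The level is $\alpha\in(0,1)$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Let $I(p)=\varphi(\Phi^{-1}(p))$, with $I(0)=I(1)=0$. The Euclidean norm is $|\cdot|$, weak convergence is $\Rightarrow$, and $\operatorname{sgn}(0)=1$. All sample spaces are standard Borel.

## 2. Adaptively weighted z-tests

### 2.1. Model and null hypothesis

In period $t=1,\dots,T$, the analyst first observes $s_t$ and then an outcome $y_t$. The variable $s_t$ contains the regressor $x_t$ and any other side information. Let $\mathcal G_t$ be generated by the data through $s_t$, let $\mathcal F_t$ be generated by the data through $y_t$, and let $\mathcal F_0$ be trivial.

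Our benchmark is the Gaussian regression
$$
y_t=\beta x_t+u_t,\qquad u_t\mid\mathcal G_t\sim N(0,1). \tag{1}
$$
The null hypothesis is $\beta=\beta_0$, and $e_t=y_t-\beta_0x_t$ is the null residual. A *design* $Q$ is a sequence of kernels giving the law of $s_t$ given $\mathcal F_{t-1}$. It is *exogenous* if these kernels depend only on $s_1,\dots,s_{t-1}$. A test $\psi$, with values in $[0,1]$, is *robust* if
$$
\mathbb E_{\beta_0,Q}\,\psi\le\alpha\quad\text{for every design }Q .
$$

We also consider a semiparametric null. There $y_t$ may be a vector, and $e_t$ is any known scalar $\mathcal F_t$-measurable residual. Let $\mathcal P(\delta,\kappa)$ be the set of all laws of the data under which, for every $t$,
$$
\mathbb E[e_t\mid\mathcal G_t]=0,\qquad
\bigl|\mathbb E[e_t^2\mid\mathcal G_t]-1\bigr|\le\delta,\qquad
\mathbb E[|e_t|^3\mid\mathcal G_t]\le\kappa . \tag{2}
$$
This covers a conditional moment restriction, or an inverse-propensity score, after division by its conditional standard deviation.

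### 2.2. Weighted tests and their size

**Definition.** *Weights* are real $\mathcal G_t$-measurable variables $w_t$ with $\sum_{t=1}^Tw_t^2=1$ on every history. The *weighted $z$-test* rejects when $Z(w)=\sum_tw_te_t>z_\alpha$.

The following fact is standard, and we record it in the uniform version needed below.

**Proposition 1 (Size).** *(i) In model (1) with $\beta=\beta_0$, $Z(w)\sim N(0,1)$ under every design. (ii) Fix $\kappa$. As $\delta\to0$, $\sup_z|\mathbb P(Z(w)\le z)-\Phi(z)|\to0$, uniformly over $T$, over laws in $\mathcal P(\delta,\kappa)$, and over weights with $\max_t|w_t|\le\delta$.*

In (1), the weights act as an instrument for $x_t$. Let
$$
D(w)=\sum_tw_tx_t .
$$
The estimator $\sum_tw_ty_t/D(w)$ has standard error $1/|D(w)|$, so we call $D(w)$ the *precision*. If the weights do not depend on $\beta_0$, the resulting Wald interval has exact coverage under every design.

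### 2.3. Optimal weights

Fix a working law for the data under which $\mathbb E|x_t|<\infty$ for all $t$. It may involve arbitrary feedback. Set $g_{T+1}=0$ and define backward
$$
m_t=\mathbb E[g_{t+1}\mid\mathcal G_t],\qquad g_t=\sqrt{x_t^2+m_t^2},\qquad \gamma=\mathbb E g_1 . \tag{3}
$$
We take versions of $m_t$ that are finite and nonnegative on every history, with $m_T=0$. Under an exogenous design, we take them to be functions of $s_1,\dots,s_t$. Starting from $b_1=1$, define forward
$$
w_t^*=b_t\,\frac{x_t}{g_t},\qquad b_{t+1}=b_t\,\frac{m_t}{g_t}. \tag{4}
$$
If $g_t=0$, set $w_t^*=b_t$ and $b_{t+1}=0$.

**Proposition 2 (Optimal weights).** *The $w_t^*$ are weights, and $\mathbb E D(w)\le\gamma=\mathbb E D(w^*)$ for all weights $w$.*

The rule spends the fraction $x_t^2/g_t^2$ of the remaining variance budget $b_t^2$. Least squares would spend $x_t^2/\sum_{j\ge t}x_j^2$, which depends on the future. Thus $g_t^2$ is a certainty equivalent of the remaining information. By Proposition 1, an incorrect working law can lower power but does not distort size in (1).

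## 3. Illustration with simple designs

This section compares $\gamma$ with the precision $\sqrt V$ of least squares, where $V=\sum_tx_t^2$. Let
$$
d_n=\sqrt n-\sqrt{n-1},\qquad C_T^2=\sum_{n=1}^Td_n^2=\tfrac14\log T+O(1).
$$

**Proposition 3.**

*(i) Always $\gamma\le\mathbb E\sqrt V$. If $V/T\to\mu>0$ in $L^1$ for a constant $\mu$, and $\max_tx_t^2/T\to0$ in probability, then $\gamma^2/T\to\mu$.*

*(ii) Suppose $x_t\ne0$ almost surely. Then $w_t^*=\operatorname{sgn}(x_t)/\sqrt T$ for all $t$ if and only if $|x_t|$ is a $\mathcal G_t$-martingale.*

*(iii) Suppose $x_t\in\{0,1\}$. There are weights, not depending on the design, with $D(w)\ge\sqrt V/C_T$ on every history. Hence $\gamma\ge\mathbb E\sqrt V/C_T$. Equality holds for the exogenous design $s_t=x_t=\mathbf 1\{t\le N\}$ with $\mathbb P(N\ge n)=d_n$ for $n\le T$.*

Part (i) recovers the classical information in stable designs. Part (ii) identifies exactly when the Cauchy estimator, or constant variance allocation, is optimal. Part (iii) applies to the mean of a bandit arm, with $x_t$ indicating that the arm is pulled.

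The gain over existing rules can be large. Hadad et al. (2021) motivate their weights by the spending fraction $\mathbb E[x_t^2/\sum_{j\ge t}x_j^2\mid\mathcal G_t]$. Take $T=2$ and $s_1=x_1=1$, and let $x_2$ equal $q^{-3/2}$ with probability $q$ and zero otherwise. That rule leaves a budget of at most $q$ for the second period, so its expected precision is at most $2$. In contrast, $\gamma=\sqrt{1+1/q}$, which diverges as $q\to0$.

## 4. Finite-sample optimality among all robust tests

Proposition 2 compares weights only with other weights. Robust tests also include tests based on confidence sequences, nonlinear combination tests, and many others. The next theorem covers all of them.

**Theorem 1 (Efficiency bound).** *In model (1), let $Q$ be an exogenous design with $\mathbb E|x_t|<\infty$, and compute (3)–(4) under $Q$. For every $T$ and $\alpha$, every robust test $\psi$ satisfies*
$$
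\limsup_{\beta\downarrow\beta_0}\frac{\mathbb E_{\beta,Q}\,\psi-\alpha}{\beta-\beta_0}\le\varphi(z_\alpha)\,\gamma . \tag{5}
$$
*The weighted $z$-test with weights $w^*$ is robust and attains equality.*

Exogeneity describes only the design at which power is evaluated. Size is controlled under all designs. The weights $w^*$ depend on neither $\alpha$ nor $\beta_0$, so a single estimator and standard error give locally optimal one-sided tests of every null value at every level.

Under an exogenous design, the least-squares $z$-test has power slope $\varphi(z_\alpha)\mathbb E\sqrt V$, but it is not robust. The best attainable efficiency relative to it, measured by the squared ratio of slopes, is therefore $(\gamma/\mathbb E\sqrt V)^2$. By Proposition 3(iii), the minimum of this quantity over exogenous binary designs is exactly $1/C_T^2$. At $T=1000$, $C_T^2\approx2.7$.

The proof, given in Appendix B, has two parts. Robustness prevents news about the design from changing the conditional rejection probability. Gaussian isoperimetry then bounds the contribution of each outcome to the slope, and these bounds combine into (3).

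## 5. Completeness under outcome-dependent designs

When the design responds to the outcomes, a test can use current residuals to anticipate future information. Maximizing expected precision then need not maximize power. This section shows that the best tests are nevertheless weighted $z$-tests.

### 5.1. Reference laws and alternatives

We work with triangular arrays and the semiparametric null $\mathcal P_T=\mathcal P(T^{-1/4},2\kappa)$. A sequence of tests $\psi_T$ is *asymptotically robust* if
$$
\limsup_{T\to\infty}\ \sup_{P\in\mathcal P_T}\mathbb E_P\,\psi_T\le\alpha .
$$
Power is evaluated near a sequence of reference laws $P_T$.

**Assumption 1 (Reference law).** $P_T\in\mathcal P(0,\kappa)$. For fixed $k\ge1$ and $l\ge0$, there are a $\mathcal G_t$-measurable $a_t\in\mathbb R^k$ and an $\mathcal F_t$-measurable $\xi_t\in\mathbb R^l$. For large $T$, both have norm at most $T^{1/8}$ on every history. Under $P_T$,
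$$
\mathbb E[a_ta_t'\mid\mathcal F_{t-1}]=I_k,\quad
\mathbb E[\xi_t\mid\mathcal F_{t-1}]=0,\quad
\mathbb E[\xi_t\xi_t'\mid\mathcal F_{t-1}]=I_l,\quad
\mathbb E[\xi_te_t\mid\mathcal G_t]=0 .
$$

The null restricts the conditional mean of the shocks $a_te_t$. It leaves the conditional mean of $\xi_t$ free. For $r\in[0,1]$, let
$$
W_T(r)=T^{-1/2}\sum_{t\le Tr}a_te_t,\qquad B_T(r)=T^{-1/2}\sum_{t\le Tr}\xi_t,\qquad X_T=(W_T,B_T).
$$
The summands $(a_te_t,\xi_t)$ have identity conditional covariance and third moments of order at most $T^{1/8}$. By the martingale functional central limit theorem, $X_T\Rightarrow X=(W,B)$ under $P_T$, where $X$ is a standard Brownian motion.

**Definition.** A *diffusive alternative* is a sequence of laws with densities $L_T$ relative to $P_T$ such that $(X_T,L_T)\Rightarrow(X,L)$ under $P_T$, where $L$ is a measurable function of $X$ and $\mathbb EL=1$.

The definition allows the limiting information to be random and to depend on the score. Examples are given in Section 5.3.

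### 5.2. The complete class

Let $\mathcal K$ be the set of random variables $p$ with $0\le p\le1$ that can be written as
$$
p=\alpha+\int_0^1\eta_r'\,dW_r,\qquad \mathbb E\int_0^1|\eta_r|^2dr<\infty . \tag{6}
$$
Here $\eta$ is predictable for the augmented filtration of $X$. Thus the integrand may depend on $B$, but only $W$ is an integrator.

**Theorem 2 (Completeness).** *Let Assumption 1 hold.*

*(i) Let $\psi_T$ be asymptotically robust. Every subsequence has a further subsequence and an element $p\in\mathcal K$ such that, against every diffusive alternative, the power of $\psi_T$ converges to a limit no larger than $\mathbb E[Lp]$.*

*(ii) For every $p\in\mathcal K$, there is a sequence of weighted $z$-tests whose power converges to $\mathbb E[Lp]$ against every diffusive alternative. Their rejection probability converges to $\alpha$ uniformly over $\mathcal P_T$.*

One sequence of weights thus does at least as well as the given test against all diffusive alternatives simultaneously. The weighted tests use no auxiliary randomization.

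**Corollary 1.** *Let Assumption 1 hold.*

*(i) Against a given diffusive alternative, the largest limiting power of asymptotically robust tests is $\max_{p\in\mathcal K}\mathbb E[Lp]$. It is attained by weighted $z$-tests.*

*(ii) If $l=0$, Theorem 2(i) holds for every sequence of tests with $\limsup_T\mathbb E_{P_T}\psi_T\le\alpha$. In particular, weighted $z$-tests attain the limiting power of the Neyman–Pearson test of the single law $P_T$.*

Finite mixtures of diffusive alternatives are diffusive, so part (i) also covers weighted average power.

The proof of Theorem 2, given in Appendix C, constructs the weights from $p$. Write $p_r=\alpha+\int_0^r\eta'dW$ and suppose that $p_r$ stays away from $0$ and $1$. The limiting weight process is
$$
\omega_r=b_r\,\frac{\eta_r}{I(p_r)},\qquad
b_r=\exp\Bigl(-\frac12\int_0^r\frac{|\eta_v|^2}{I(p_v)^2}\,dv\Bigr). \tag{7}
$$
This process uses the budget $1-b_1^2$. The rest is spent on a vanishing final fraction of the sample.

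The weights in Theorem 2 may be negative, and they may depend on the level and the null value. Confidence sets obtained by inverting these tests therefore need not be Wald intervals. We do not claim that Wald intervals form a complete class.

### 5.3. Examples

In these examples, Gaussian shocks entering $\xi_t$ are truncated at $\pm\log T$ and rescaled to unit variance, which changes $B_T$ by $o_p(1)$. The required joint convergence follows from standard limit theory for stochastic integrals and Lipschitz stochastic differential equations (Kurtz and Protter, 1991). See Kuang and Wager (2024) for the bandit limit.

**Bandits.** Let arm $j\in\{1,\dots,J\}$ have $N(\mu_j/\sqrt T,1)$ rewards $Y_t$. The chosen arm $A_t$ equals $j$ with probability $\pi_{t,j}$. Suppose this probability is bounded away from zero and is a fixed Lipschitz function of the counts divided by $T$ and the reward sums divided by $\sqrt T$. Put
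$$
v_{t,j}=\mathbf 1\{A_t=j\}\,(Y_t-\mu_j/\sqrt T)/\sqrt{\pi_{t,j}} .
$$
Shifting $\mu$ to $\mu+h$ gives a diffusive alternative, with
$$
\log L=\sum_j\Bigl(h_j\int_0^1\sqrt{\pi_j}\,dX_j-\frac{h_j^2}{2}\int_0^1\pi_j\,dr\Bigr).
$$

To test the mean of arm 1, take $s_t=\pi_t$, $y_t=(A_t,Y_t)$, $e_t=v_{t,1}$, $a_t=1$, and $\xi_t=(v_{t,j})_{j\ge2}$. Theorem 2 says that adaptively weighted inverse-propensity tests are complete among tests that rely only on (2).

To test all the means, include $A_t$ in $s_t$. Take $e_t=Y_t-\mu_{A_t}/\sqrt T$ and $a_{t,j}=\mathbf 1\{A_t=j\}/\sqrt{\pi_{t,j}}$. Now $l=0$. A weighted $z$-test is then asymptotically as powerful as the best test built for the known algorithm, and it remains valid under every other algorithm.

**Persistent regressors.** In (1), let $\beta_0=0$, $x_1=0$, and
$$
x_{t+1}=(1+c/T)x_t+\rho u_t+\sqrt{1-\rho^2}\,v_{t+1},
$$
where the $v_t$ are independent standard normal shocks. Take $a_t=1$ and $\xi_t=v_t$. The alternatives $\beta=h/T$ are diffusive.

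If $|\rho|=1$, we can take $l=0$. The same is true when testing for a unit root in a Gaussian AR(1) with zero initial value and no deterministic terms. A statistic $\sum_tw_t\Delta y_t$ with a standard normal critical value can therefore match the entire local power curve of the point-optimal test of Elliott, Rothenberg, and Stock (1996).

## 6. Conclusion

This paper develops an efficiency theory for tests of a scalar restriction that must remain valid under unknown feedback. A backward recursion gives the weights with the highest expected precision. Against exogenous designs, it also gives the exact local power bound for all robust tests. For outcome-dependent designs with a diffusion limit, weighted $z$-tests form an asymptotically complete class.

## Appendix A. Proofs of Propositions 1–3

For any weights, write $b_t=(1-\sum_{j<t}w_j^2)^{1/2}$. Then $b_1=1$, $b_{T+1}=0$, and $b_t^2=w_t^2+b_{t+1}^2$. Note that $b_{t+1}$ is $\mathcal G_t$-measurable.

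### A.1. Proof of Proposition 1

Fix $\lambda\in\mathbb R$. Let $Z_t=\sum_{j\le t}w_je_j$ and $f_t=\exp(i\lambda Z_t-\lambda^2b_{t+1}^2/2)$. Then $f_0=\exp(-\lambda^2/2)$, $f_T=\exp(i\lambda Z(w))$, and
$$
f_t-f_{t-1}=\exp\bigl(i\lambda Z_{t-1}-\lambda^2b_{t+1}^2/2\bigr)\,\bigl\{\exp(i\lambda w_te_t)-\exp(-\lambda^2w_t^2/2)\bigr\}.
$$
The first factor is $\mathcal G_t$-measurable and has modulus at most one. In model (1), the second factor has conditional mean zero, which proves (i).

Under (2), Taylor's theorem bounds the modulus of that conditional mean by
$$
\lambda^2w_t^2\delta/2+|\lambda w_t|^3\kappa/6+\lambda^4w_t^4/8 .
$$
Summing over $t$ and using $\max_t|w_t|\le\delta$ gives
$$
\bigl|\mathbb E\exp(i\lambda Z(w))-\exp(-\lambda^2/2)\bigr|\le\lambda^2\delta/2+|\lambda|^3\kappa\delta/6+\lambda^4\delta^2/8 .
$$
The theorems of Lévy and Pólya, applied along arbitrary sequences of laws and weights with $\delta\to0$, give (ii). ∎

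### A.2. Proof of Proposition 2

By (4), $(w_t^*)^2+b_{t+1}^2=b_t^2$. Also $b_{T+1}=0$ because $m_T=0$. Hence the $w_t^*$ are weights.

For any weights, the Cauchy–Schwarz inequality gives $w_tx_t+b_{t+1}m_t\le b_tg_t$, with equality for $w^*$. All terms are integrable because $g_t\le|x_t|+m_t$. Since $\mathbb E[b_{t+1}m_t]=\mathbb E[b_{t+1}g_{t+1}]$,
$$
\mathbb E[w_tx_t]\le\mathbb E[b_tg_t]-\mathbb E[b_{t+1}g_{t+1}],
$$
again with equality for $w^*$. The sum of the right side over $t$ is $\gamma$. ∎

### A.3. Proof of Proposition 3

*(i)* By Cauchy–Schwarz, $D(w^*)\le\sqrt V$. Hence $\gamma\le\mathbb E\sqrt V\le(\mathbb EV)^{1/2}$.

For the lower bound, let $w_t=x_t(T\mu)^{-1/2}\mathbf 1\{\sum_{j\le t}x_j^2\le T\mu\}$ for $t<T$, and let $w_T=b_T\operatorname{sgn}(x_T)$. Then $D(w)\ge0$ and
$$
D(w)\ge\bigl\{\min(V,T\mu)-\max_tx_t^2\bigr\}\big/\sqrt{T\mu}.
$$
Fatou's lemma and Proposition 2 give $\liminf\gamma/\sqrt T\ge\sqrt\mu$.

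*(ii)* By (4), the stated form of $w^*$ is equivalent to $g_t=|x_t|\sqrt{T-t+1}$ for all $t$. By (3) and backward induction, this holds if and only if $\mathbb E[|x_{t+1}|\mid\mathcal G_t]=|x_t|$ for all $t<T$.

*(iii)* For $t<T$, give weight $d_n/C_T$ to the $n$th observation with $x_t=1$, and weight zero to observations with $x_t=0$. Put $w_T=b_T$, which is at least the weight this rule would assign at time $T$. Then $D(w)\ge\sum_{n\le V}d_n/C_T=\sqrt V/C_T$.

The stated design exists because $d_1=1$ and $d_n$ decreases. Take $N\le T$, so that $V=N$. On $\{N<t\}$ we have $g_t=0$. On $\{N\ge t\}$, $g_t$ equals a constant $\bar g_t$, where $\bar g_T=1$ and
$$
\bar g_t^2=1+(d_{t+1}/d_t)^2\,\bar g_{t+1}^2 .
$$
Thus $d_t^2\bar g_t^2=\sum_{n=t}^Td_n^2$, and $\gamma=C_T$. Finally, $\mathbb E\sqrt N=\sum_nd_n\mathbb P(N\ge n)=C_T^2$. ∎

## Appendix B. Proof of Theorem 1

We use the following form of the reverse Bobkov inequality (Barthe and Maurey, 2000). For $U\sim N(0,1)$, a measurable $f:\mathbb R\to[0,1]$, $x\in\mathbb R$, and $m\ge0$,
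$$
\mathbb E\bigl[xUf(U)+mI(f(U))\bigr]\le\sqrt{x^2+m^2}\;I\bigl(\mathbb Ef(U)\bigr). \tag{B.1}
$$
To verify it, take an independent $U'\sim N(0,1)$ and the event $A=\{U'>\Phi^{-1}(1-f(U))\}$. Then $\mathbb P(A\mid U)=f(U)$ and $\mathbb E[U'\mathbf 1_A\mid U]=I(f(U))$. The left side of (B.1) therefore equals $\mathbb E[(xU+mU')\mathbf 1_A]$. Among events of probability $\mathbb Ef(U)$, this is maximized by an upper tail of $xU+mU'$, which gives the right side.

Take $\beta_0=0$ without loss of generality. Unmarked expectations are under $\beta=0$ and $Q$.

*Step 1: The slope.* By exogeneity, the law of $s=(s_1,\dots,s_T)$ does not depend on $\beta$. Given $s$, the vector $(e_t)$ is $N(\beta x,I_T)$. The conditional power is therefore differentiable at zero, with derivative $\mathbb E[\psi\sum_tx_te_t\mid s]$. Its difference quotients are bounded by $\sqrt V$, because the total variation distance between the two normal laws is at most $|\beta|\sqrt V$. Since $\mathbb E\sqrt V<\infty$, dominated convergence gives
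$$
\frac{d}{d\beta}\mathbb E_{\beta,Q}\psi\Big|_{\beta=0}=\sum_t\mathbb E[x_te_t\psi].
$$
If $\mathbb E\psi<\alpha$, the left side of (5) is $-\infty$. We may therefore assume $\mathbb E\psi=\alpha$.

*Step 2: The conditional rejection probability.* Define $p_t=\mathbb E[\psi\mid\mathcal F_t]$ and $q_t=\mathbb E[\psi\mid\mathcal G_t]$ on every history by integrating against the remaining kernels. Fix $t$ and multiply the kernel of $s_t$ by $1+q_t-p_{t-1}$, leaving all other kernels unchanged. The multiplier is nonnegative and has conditional mean one, so the result is a design. Under that design, the null rejection probability is
$$
\mathbb E[(1+q_t-p_{t-1})q_t]=\alpha+\mathbb E(q_t-p_{t-1})^2 .
$$
Robustness forces $q_t=p_{t-1}$ almost surely.

*Step 3: The bound.* Given $\mathcal G_t$, the variable $p_t$ is a $[0,1]$-valued function of the standard normal $e_t$. Its conditional mean is $q_t=p_{t-1}$. By (B.1),
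$$
\mathbb E[x_te_tp_t]+\mathbb E[m_tI(p_t)]\le\mathbb E[g_tI(p_{t-1})].
$$
Exogeneity implies $\mathbb E[g_{t+1}\mid\mathcal F_t]=m_t$, so $\mathbb E[m_tI(p_t)]=\mathbb E[g_{t+1}I(p_t)]$. Summing over $t$, with $p_0=\alpha$ and $g_{T+1}=0$, gives
$$
\sum_t\mathbb E[x_te_t\psi]=\sum_t\mathbb E[x_te_tp_t]\le I(\alpha)\,\mathbb Eg_1=\varphi(z_\alpha)\gamma .
$$

*Step 4: Attainment.* The test based on $w^*$ is robust by Proposition 1. Its weights are functions of $s$, so its power is $\mathbb E\,\Phi(\beta D(w^*)-z_\alpha)$. By dominated convergence and Proposition 2, the derivative at zero is $\varphi(z_\alpha)\gamma$. ∎

## Appendix C. Proofs of Theorem 2 and Corollary 1

Unmarked expectations are under $P_T$ or under the law of $X$. We say that tests $\psi_T$ *have limit* $\psi$, a measurable $[0,1]$-valued function of $X$, if
$$
\mathbb E[\psi_Tf(X_T)]\to\mathbb E[\psi f(X)]
$$
for every bounded continuous $f$ on the Skorokhod space. This is weak convergence of the finite measures $\mathbb E[\psi_T\mathbf 1\{X_T\in\cdot\}]$, so it is metrizable.

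A process $\theta$ is *simple* if there is a grid $0=r_0<\dots<r_J=1$ such that, on each $(r_{j-1},r_j]$, it equals a bounded continuous function of $X(r_0),\dots,X(r_{j-1})$. Its sample version $\theta_{T,t}$ evaluates the same function at $X_T$, for $\lfloor Tr_{j-1}\rfloor<t\le\lfloor Tr_j\rfloor$. The sample version is $\mathcal F_{t-1}$-measurable.

We use the standard fact that every predictable $\theta$ with $\int_0^1|\theta|^2<\infty$ almost surely has simple approximations $\theta^n$ with $\int_0^1|\theta^n-\theta|^2\to0$ in probability. The stochastic integrals then converge in probability as well.

Define
$$
\mathcal E(\theta)=\exp\Bigl(\int_0^1\theta'dB-\frac12\int_0^1|\theta|^2dr\Bigr),\qquad A(\omega)=\int_0^1|\omega|^2dr,
$$
and, when $A(\omega)<1$,
$$
\Psi(\omega)=\Phi\Biggl(\frac{\int_0^1\omega'dW-z_\alpha}{\sqrt{1-A(\omega)}}\Biggr).
$$
Let $\mathcal S$ be the set of simple $\mathbb R^k$-valued processes $\omega$ for which there is a $\delta>0$ with $A(\omega)\le1-\delta$ on every path.

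We also use the superhedging theorem (El Karoui and Quenez, 1995; Kramkov, 1996) in the following form.

> On the augmented filtration of $X$, let $\psi\ge0$ be a measurable function of $X$. Suppose $\mathbb E_R\psi\le\alpha$ for every equivalent probability measure $R$ under which $W$ is a local martingale. Then there is a predictable $\eta$, with $\int_0^1|\eta|^2<\infty$ almost surely, such that $\alpha+\int_0^r\eta'dW\ge0$ for all $r$ and $\alpha+\int_0^1\eta'dW\ge\psi$.

### C.1. Proof of Theorem 2

*(i)* By Lemma 1, pass to a further subsequence along which $\psi_T$ has a limit $\psi$. Against every diffusive alternative, the power then converges to $\mathbb E[L\psi]$.

Lemma 2 gives $\mathbb E[\psi\,\mathcal E(\theta)]\le\alpha$ for simple $\theta$. By approximation and Fatou's lemma, the same inequality holds for every predictable $\theta$ with $\int_0^1|\theta|^2<\infty$ almost surely.

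Let $R$ be an equivalent measure under which $W$ is a local martingale. By martingale representation, its density is the stochastic exponential of an integral against $(W,B)$. By Girsanov's theorem, the integrand against $W$ vanishes. Hence the density is some $\mathcal E(\theta)$, and $\mathbb E_R\psi\le\alpha$.

The superhedging theorem now gives a nonnegative continuous process $\alpha+\int_0^r\eta'dW$ with terminal value at least $\psi$. Stop it when it first reaches $1$, and call its terminal value $p$. Since $\psi\le1$, we still have $p\ge\psi$. The stopped process is a bounded local martingale, so it is square integrable and $p\in\mathcal K$. Finally, $\mathbb E[L\psi]\le\mathbb E[Lp]$ because $L\ge0$.

*(ii)* By Lemma 3, choose $\omega^n\in\mathcal S$ with $\Psi(\omega^n)\to p$ in $L^1$. For each $n$, Lemma 4 gives weighted $z$-tests $\psi_T^n$ that have limit $\Psi(\omega^n)$.

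Choose strictly increasing integers $T_n$ such that two conditions hold for all $T\ge T_n$. The weights of $\psi_T^n$ are bounded by $1/n$, and the finite measure associated with $\psi_T^n$ is within distance $1/n$ of its limit. Use $\psi_T^n$ for $T_n\le T<T_{n+1}$.

The resulting sequence has limit $p$, so Lemma 1 gives the claim about power. Its weights tend to zero uniformly, so Proposition 1(ii) gives the claim about size. ∎

### C.2. Proof of Corollary 1

*(i)* The set $\mathcal K$ is convex and bounded in $L^2$, and it is closed by the Itô isometry. It is therefore weakly compact. On $\mathcal K$, the map $p\mapsto\mathbb E[Lp]$ is the uniform limit of the weakly continuous maps $p\mapsto\mathbb E[\min(L,n)\,p]$. Hence its maximum is attained, and Theorem 2 gives the claim.

*(ii)* If $l=0$, the only measure $R$ in the proof of Theorem 2(i) is the law of $X$ itself. That proof then requires only $\mathbb E\psi\le\alpha$, which follows from the hypothesis. For the Neyman–Pearson tests, apply this along a subsequence attaining the limit superior of their power, and then apply Theorem 2(ii). ∎

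### C.3. Auxiliary lemmas

Assumption 1 is maintained throughout.

**Lemma 1 (Limits of tests).** *Every sequence of tests has a subsequence with a limit. If $\psi_T$ has limit $\psi$, then $\mathbb E[L_T\psi_T]\to\mathbb E[L\psi]$ for every diffusive alternative.*

**Lemma 2 (Feedback within the null).** *If an asymptotically robust sequence has limit $\psi$ along a subsequence, then $\mathbb E[\psi\,\mathcal E(\theta)]\le\alpha$ for every simple $\mathbb R^l$-valued $\theta$.*

**Lemma 3 (Representation by weights).** *For every $p\in\mathcal K$ and $\varepsilon\in(0,1)$, there is an $\omega\in\mathcal S$ with $\mathbb E|\Psi(\omega)-p|\le2\varepsilon$.*

**Lemma 4 (Sample weights).** *For every $\omega\in\mathcal S$, there are weights, of order $T^{-1/4}$ uniformly over $t$ and over histories, such that $\mathbf 1\{Z(w)>z_\alpha\}$ has limit $\Psi(\omega)$.*

### C.4. Proofs of auxiliary lemmas

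*Proof of Lemma 1.* The measures $\mathbb E[\psi_T\mathbf 1\{X_T\in\cdot\}]$ are dominated by the laws of $X_T$, so they are tight. Any weak limit is dominated by the law of $X$ and thus has a density $\psi$ with values in $[0,1]$.

For a diffusive alternative, $L_T\ge0$, $L_T\Rightarrow L$, and $\mathbb EL_T=\mathbb EL=1$. Hence $L_T$ is uniformly integrable. Given $\varepsilon>0$, choose a bounded continuous $f$ with $\mathbb E|L-f(X)|<\varepsilon$. Joint convergence and uniform integrability give $\mathbb E|L_T-f(X_T)|\to\mathbb E|L-f(X)|$. Therefore
$$
\limsup_T\bigl|\mathbb E[L_T\psi_T]-\mathbb E[L\psi]\bigr|\le2\varepsilon . \qquad\text{∎}
$$

*Proof of Lemma 2.* Let $\Delta_t=\theta_{T,t}'\xi_t/\sqrt T$. Then $\mathbb E[\Delta_t\mid\mathcal F_{t-1}]=0$ and $|\Delta_t|\le\epsilon_T$ for constants $\epsilon_T=O(T^{-3/8})$. For large $T$, the product $L_T=\prod_t(1+\Delta_t)$ is thus a probability density relative to $P_T$.

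Under the new law, the conditional law of the period-$t$ outcome given $\mathcal G_t$ has density
$$
\frac{1+\Delta_t}{\mathbb E[1+\Delta_t\mid\mathcal G_t]}
$$
relative to the old one. Since $\mathbb E[e_t\mid\mathcal G_t]=0$ and $\mathbb E[\xi_te_t\mid\mathcal G_t]=0$, the conditional mean of $e_t$ remains zero. For large $T$, the density lies in $[1-3\epsilon_T,1+3\epsilon_T]$. The conditional variance is then within $T^{-1/4}$ of one, and the conditional third absolute moment is at most $2\kappa$. So the new law belongs to $\mathcal P_T$.

The variables $(\theta_{T,t}'\xi_t)^2-|\theta_{T,t}|^2$ are martingale differences with second moments $O(T^{1/4})$. Consequently,
$$
\sum_t\Delta_t^2=T^{-1}\sum_t|\theta_{T,t}|^2+o_p(1). \tag{C.1}
$$
Also $\sum_t|\Delta_t|^3\le\epsilon_T\sum_t\Delta_t^2=o_p(1)$. Expanding the logarithm gives
$$
\log L_T=\sum_t\Delta_t-\frac1{2T}\sum_t|\theta_{T,t}|^2+o_p(1).
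$$
By the continuous mapping theorem, $(X_T,L_T)\Rightarrow(X,\mathcal E(\theta))$. Moreover $\mathbb E\,\mathcal E(\theta)=1$ because $\theta$ is bounded. Lemma 1 and asymptotic robustness give $\mathbb E[\psi\,\mathcal E(\theta)]=\lim\mathbb E[L_T\psi_T]\le\alpha$. ∎

*Proof of Lemma 3.* Let $\eta$ be as in (6), and put
$$
\tilde p_r=\alpha+(1-\varepsilon)\int_0^r\eta'dW .
$$
This martingale has terminal value $(1-\varepsilon)p+\varepsilon\alpha$. It therefore stays in $[\varepsilon\alpha,\,1-\varepsilon(1-\alpha)]$, and $|\tilde p_1-p|\le\varepsilon$. Define
$$
\zeta_r=\Phi^{-1}(\tilde p_r),\qquad
\sigma_r=\frac{(1-\varepsilon)\eta_r}{\varphi(\zeta_r)},\qquad
b_r=\exp\Bigl(-\frac12\int_0^r|\sigma_v|^2dv\Bigr),\qquad
\omega^0_r=b_r\sigma_r .
$$
The process $\zeta$ is bounded, so $\mathbb E\int_0^1|\sigma|^2<\infty$ and $b_1>0$ almost surely. Itô's formula gives
$$
d\zeta_r=\sigma_r'dW_r+\tfrac12\zeta_r|\sigma_r|^2dr,\qquad
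d(b_r\zeta_r)=(\omega^0_r)'dW_r,\qquad
d(b_r^2)=-|\omega_r^0|^2dr .
$$
Since $\zeta_0=-z_\alpha$, it follows that
$$
\int_0^1(\omega^0)'dW-z_\alpha=b_1\zeta_1,\qquad A(\omega^0)=1-b_1^2<1 .
$$
Therefore $\Psi(\omega^0)=\Phi(\zeta_1)=\tilde p_1$.

It remains to approximate $\omega^0$ within $\mathcal S$. Take simple $\omega^n$ with $\int_0^1|\omega^n-\omega^0|^2\to0$ in probability. Modify $\omega^n$ successively on its grid intervals. On $(r_{j-1},r_j]$, project its value onto the centered ball with squared radius
$$
\frac{1-1/n-A_{j-1}}{r_j-r_{j-1}},
$$
where $A_{j-1}$ is the integral over $[0,r_{j-1}]$ of the squared norm of the modified process.

Projection is jointly continuous in the point and the radius. The modified process $\bar\omega^n$ is thus simple, and $A(\bar\omega^n)\le1-1/n$ on every path. It equals $\omega^n$ on the event $\{A(\omega^n)\le1-1/n\}$. The probability of this event tends to one, because $A(\omega^n)\to A(\omega^0)<1$ in probability. Hence $\Psi(\bar\omega^n)\to\tilde p_1$ in probability, and by boundedness in $L^1$. Take $\omega=\bar\omega^n$ with $n$ large. ∎

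*Proof of Lemma 4.* Let $n=\lceil\sqrt T\rceil$ and $T^\circ=T-n$. For $t\le T^\circ$, set
$$
w_t=\frac{\omega_{T,t}'a_t}{\sqrt T}\;\mathbf 1\Bigl\{\sum_{j\le t}(\omega_{T,j}'a_j)^2\le T\Bigr\}.
$$
Let $b=(1-\sum_{t\le T^\circ}w_t^2)^{1/2}$, and set $w_t=b/\sqrt n$ for $t>T^\circ$. These are weights. They are $O(T^{-3/8})$ in the first segment and at most $T^{-1/4}$ in the second. Write
$$
Z(w)=M+bU,\qquad M=\sum_{t\le T^\circ}w_te_t,\qquad U=n^{-1/2}\sum_{t>T^\circ}e_t .
$$

The argument for (C.1), with $a_t$ in place of $\xi_t$, gives
$$
T^{-1}\sum_{t\le T^\circ}(\omega_{T,t}'a_t)^2=T^{-1}\sum_{t\le T^\circ}|\omega_{T,t}|^2+o_p(1).
$$
Since $A(\omega)\le1-\delta$ on every path, all the indicators equal one with probability tending to one.

Let $X_T^\circ$ be $X_T$ stopped at time $T^\circ/T$. Because $X$ has continuous paths, $\sup_r|X_T(r)-X_T^\circ(r)|=o_p(1)$. The continuous mapping theorem gives
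$$
(X_T,X_T^\circ,M,b^2)\Rightarrow\Bigl(X,\;X,\;\int_0^1\omega'dW,\;1-A(\omega)\Bigr).
$$

The variables $X_T^\circ$, $M$, and $b$ are $\mathcal F_{T^\circ}$-measurable. Apply Proposition 1(ii) to the last $n$ observations, conditionally on $\mathcal F_{T^\circ}$. It shows that the conditional distribution function of $U$ is uniformly within a deterministic $o(1)$ of $\Phi$. Hence, for every bounded continuous $f$,
$$
\mathbb E\bigl[\mathbf 1\{Z(w)>z_\alpha\}f(X_T)\bigr]
=\mathbb E\Bigl[\mathbf 1\{b^2>\delta/2\}\,\Phi\Bigl(\frac{M-z_\alpha}{b}\Bigr)f(X_T^\circ)\Bigr]+o(1)
\;\longrightarrow\;\mathbb E[\Psi(\omega)f(X)] . \qquad\text{∎}
$$
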